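\documentclass[aps, pre, onecolumn, floatfix]{revtex4-2}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{$K$-selective percolation on lattices: A nonzero threshold for every order of removal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In $K$-selective percolation, nodes of degree exactly $K$ are removed one at a time from a diluted network.
Kim and Goh reported from simulations that, for $K=3$, the simple cubic lattice keeps a giant component up to a nonzero dilution, although its 4-core is empty at every nonzero dilution.
We prove that the threshold is nonzero for $K=d$ on the hypercubic lattice of every dimension $d\ge3$.
The proof covers all orders of removal at once, including those chosen by an adversary who knows the whole lattice.
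When each edge is missing with a small probability $q$, the giant component has density $1-\binom{2d}{d}q^{d}(1-q)^{d}+O(q^{2d-1})$, and all clusters of removed nodes have at most logarithmic diameter.
The mechanism is geometric.
To get past a typical missing edge, a cascade must clear a straight line of nodes backward, and such lines cannot cross.
\end{abstract}
\maketitle

{\bf\noindent
Can a lattice be saved from collapse just by sparing its most weakly connected nodes?
Cut an arbitrarily small fraction of the edges of a large cubic lattice, and keep removing nodes with at most three neighbors.
Nothing survives.
We show that if only nodes with exactly three neighbors may be removed, almost everything survives, however cleverly the removals are scheduled.
The same holds in every higher dimension.
}

\section{Introduction}
Cascades on lattices are hard to judge from finite samples.
The classic example is $k$-core, or bootstrap, percolation~\cite{Chalupa}.
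The $(d+1)$-core of the $d$-dimensional hypercubic lattice is destroyed by any nonzero dilution~\cite{vanEnter, Schonmann}.
Yet on a cubic lattice of side $n$ the apparent threshold decays only as $1/\log\log n$~\cite{CerfCirillo, BBDM}, so a simulation sees what looks like a transition at a nonzero dilution.

Kim and Goh~\cite{KimGoh} introduced a non-monotone relative of this process, $K$-selective percolation.
Each edge of a network is missing independently with probability $q$.
An edge is \emph{live} if it is not missing and neither endpoint has been removed, and the degree of a node is its number of live edges.
Nodes of degree exactly $K$ are removed one at a time until none is left.
For $K=3$ on the simple cubic lattice, their simulations indicate a discontinuous transition at $q_c\approx0.132$.
They noted that their data do not fit the $1/\log\log n$ law, and that the proof for the $k$-core does not carry over.
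To our knowledge it has remained unproved that $q_c>0$ in the thermodynamic limit.

Here we take $K=d\ge3$ on the torus $(\Z/n\Z)^d$, with $N=n^d$ nodes.
We call any admissible sequence of removals, continued to the end, a \emph{history}.
The order parameter $G$ is the fraction of the $N$ nodes that lie in the largest final component.

Three remarks place the problem.
i) The survivors always contain the $(K+1)$-core.
For $K=d$ this gives nothing when $q>0$.
Indeed, the nodes whose $d$ edges in the positive directions are all missing form an independent set of seeds of density $q^d$, and these destroy the core~\cite{Schonmann}.
ii) The outcome depends on the history.
The model of Ref.~\cite{KimGoh} picks the next node uniformly at random, whereas we allow every history.
iii) A node whose degree falls below $d$ is never removed.
Permanent obstacles are known to be able to stop bootstrap percolation~\cite{GM, GHS}, but in that setting they are placed independently in advance.
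Here most of them would be created by the cascade, at positions that depend on the history.

We prove that $q_c>0$ for every $d\ge3$ and every history, and we determine $G$ at weak dilution.
On the simple cubic lattice,
\begin{equation}
G=1-20\,q^3(1-q)^3+O(q^5).
\end{equation}
The new step is a local obstruction that does not refer to the history, so we never need to locate the obstacles.
Three further tools are borrowed: shielding by orthants~\cite{GM, GHS}, Toom's contour argument~\cite{Toom, Gacs, SST, HS}, and the intermediate-scale argument of Aizenman and Lebowitz~\cite{AL}.
We prove the versions that we need.

Section~\ref{Sec:Constraints} derives constraints obeyed by every history.
Section~\ref{Sec:Results} states the results, and Sec.~\ref{Sec:Renormalization} proves them, first on one scale and then on the whole lattice.
Section~\ref{Sec:Conclusion} lists what remains open.
One probability estimate is deferred to Appendix~\ref{App:Regular}.

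\section{Deterministic constraints}
\label{Sec:Constraints}
We view the torus as a periodic configuration on $\Z^d$, with $n$ large compared with the scale $\ell$ below.
Write $e_1,\dots,e_d$ for the unit vectors, $\one=\sum_ie_i$, and $h(x)=\sum_ix_i$.
Inequalities between nodes are coordinatewise.
The nodes $x+e_i$ and $x-e_i$, and the edges from $x$ to them, are called \emph{forward} and \emph{backward}, respectively.

For an integer $\ell\ge2$, consider the simplex
\begin{equation}
\Delta=\{x\in\Z^d:\ x\ge0,\ h(x)\le20d\ell\}.
\end{equation}
Its \emph{lid} is the face $h(x)=20d\ell$.
A history \emph{breaches} $\Delta$ if it removes a node $u\in\Delta$ with $u\ge16\ell\one$ while the lid stays intact.
Nothing is assumed about what happens outside $\Delta$.

In Lemmas~\ref{Lem:Clean} and~\ref{Lem:Ray} we fix a breaching history and stop it just after the removal of $u$.
Let $T(x)$ be the step at which $x$ is removed, with $T(x)=\infty$ if it is not removed by then.
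Thus $T=\infty$ on the lid.

The \emph{forward axes} of a node $g\in\Delta$ consist of the nodes $g+te_i\in\Delta$ with $t\ge0$ and $1\le i\le d$.
An edge \emph{spoils} $g$ if it is incident to $g$ or if its lower endpoint is on a forward axis of $g$.
We call $g$ \emph{crowded} if, for some $r\ge2$, some node $y\in\Delta$ with $y\ge g$ differs from $g$ in exactly $r$ coordinates and has at least $r$ missing edges.
We call $g$ \emph{clean} if it is not crowded and no missing edge spoils it.

\begin{lemma}
\label{Lem:Clean}
Let $g$ be clean, with $0\le g\le16\ell\one$.
Then $g$ is removed, after all its backward neighbors and before every other node $y\ge g$ of $\Delta$.
\end{lemma}

\begin{proof}
Among the nodes of $\Delta$ that are $\ge g$, at least $u$ is removed.
Let $y$ be the first one removed; it is not on the lid.
Suppose that $y$ differs from $g$ in $r\ge1$ coordinates.
Its $d$ forward neighbors and $r$ of its backward neighbors lie in $\Delta$ and are $\ge g$, so they are still present.
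At most $r-1$ of the edges to them are missing.
For $r\ge2$ this holds because $g$ is not crowded, and for $r=1$ because all these edges spoil $g$.
So $y$ has degree at least $d+1$ when it is removed, which is impossible.
Hence $y=g$.
At its removal $g$ has $d$ live forward edges and no missing edge, so all its backward neighbors are already gone.
\end{proof}

Call $w$ a \emph{source} if the edge from $w$ to $w+e_1$ is missing.
Nodes are sources independently with probability $q$.
For $\one\le w\le15\ell\one$, define the backward lines
\begin{equation}
\Lambda_i(w)=\{w-te_i:\ 1\le t<w_i\}.
\end{equation}
We call such a source $w$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] The node $w$, and every node on its $d$ backward lines, has a clean forward neighbor.
\item[(R2)] For all $i\ne j$ and all $f\in\Lambda_i(w)$, at least one of $f-e_j$ and $f-e_j+e_i$ is clean.
\end{enumerate}
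Regularity depends only on the edges that meet $\Delta$, and not on the history.

We say that $\Lambda_i(w)$ is a \emph{ray} if every $f\in\Lambda_i(w)$ is removed, and at that moment its live edges are exactly those to $f-e_i$ and to $f+e_j$ for $j\ne i$, the edge to $f+e_i$ not being missing.

\begin{lemma}
\label{Lem:Ray}
Every regular source has a ray.
No ray contains a source, and two rays in different directions have no node in common.
\end{lemma}

\begin{proof}
Let $w$ be a regular source.
By (R1) and Lemma~\ref{Lem:Clean}, $w$ and all nodes on its backward lines are removed.
At its removal $w$ has degree exactly $d$ but at most $d-1$ live forward edges.
So it has a live backward edge, say to $w-e_i$.

We proceed along $\Lambda_i(w)$.
Suppose that $f\in\Lambda_i(w)$ and that the edge from $f+e_i$ to $f$ was live when $f+e_i$ was removed.
Then this edge is not missing, and $T(f+e_i)<T(f)$.
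Fix $j\ne i$ and put $g=f-e_j$.
If $g$ is clean, Lemma~\ref{Lem:Clean} gives $T(g)<T(f)$.
Otherwise $g+e_i$ is clean by (R2), and Lemma~\ref{Lem:Clean} gives
\begin{equation}
T(g)<T(g+e_i)<T(f+e_i)<T(f).
\end{equation}
So when $f$ is removed, the only edges that can be live are those to $f-e_i$ and to $f+e_j$ for $j\ne i$.
There are exactly $d$ of them, so all are live.
This continues the induction, and $\Lambda_i(w)$ is a ray.

A node on a ray has no missing forward edge, so it is not a source.
Exactly one of its forward neighbors is removed before it, and this neighbor determines the direction of the ray.
\end{proof}

Lemma~\ref{Lem:Clean} also holds for the $(d+1)$-core process.
Lemma~\ref{Lem:Ray} is the point at which the selective rule differs.

\section{Results}
\label{Sec:Results}
From now on, the constants $C$, $C'$ and those implied by $O(\cdot)$ depend only on $d$, and $C$ may change from line to line.
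We set
\begin{equation}
\label{Eq:Scale}
\ell=\lceil q^{-13/20}\rceil,\qquad \eta=q^2\ell^3.
\end{equation}
As $q\to0$ we have $\eta\sim q^{1/20}\to0$ and $q\ell\le\eta$.

\begin{theorem}
For every $d\ge3$ there is $q_0>0$ with the following property.
Fix $0<q<q_0$.
With probability tending to one as $n\to\infty$, every history of $d$-selective percolation on $(\Z/n\Z)^d$ satisfies
\begin{equation}
\label{Eq:Main}
\left|\,G-1+\binom{2d}{d}q^d(1-q)^d\right|\le Cq^{2d-1}.
\end{equation}
Moreover, every lattice-connected set of removed nodes, and every final component other than the largest, has diameter at most $C\ell\log n$ in the lattice distance.
\end{theorem}

For $q$ near one, the diluted lattice has no giant component even before any removal.
The Theorem therefore shows that the dilution $q_c$ at which the giant component is first lost satisfies $0<q_c<1$.
It also shows that the choice of history changes $G$ by at most $O(q^{2d-1})$.

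The main step is a statement about a single simplex.

\begin{proposition}
Let $d\ge3$.
There is an event, determined by the edges that meet $\Delta$, whose probability tends to one as $q\to0$ and on which no history breaches $\Delta$.
\end{proposition}

When this event occurs we say that $\Delta$ is \emph{sealed}.
To prove the Proposition, we find regular sources to which rays cannot be assigned consistently with Lemma~\ref{Lem:Ray}.
The scale in Eq.~(\ref{Eq:Scale}) lies in the window $q^{-9/14}\ll\ell\ll q^{-2/3}$.
The upper bound makes most sources regular.
The lower bound provides enough of them in three dimensions.

\section{Renormalization analysis}
\label{Sec:Renormalization}

\subsection{Sealing a simplex}
In this subsection all limits are taken as $q\to0$.
Call a set $\Pi$ of at most $\max(13,d+1)$ nodes of $[1,15\ell]^d$ \emph{generic} if the following hold.
\begin{enumerate}
\item[(G1)] Along each axis, the coordinates of any two nodes of $\Pi$ are equal or differ by at least two.
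\item[(G2)] No node has three nodes of $\Pi$ on its forward axes.
\end{enumerate}

\begin{lemma}
\label{Lem:Regular}
Let $\Pi$ be generic.
Given that all nodes of $\Pi$ are sources, the probability that one of them is not regular is $O(\eta)$.
\end{lemma}

The proof is in Appendix~\ref{App:Regular}.
We use the separated intervals
\begin{equation}
J_m=\{2m\ell+1,\dots,(2m+1)\ell\},\qquad 1\le m\le7,
\end{equation}
and write $\rho=1-(1-q)^\ell\sim q\ell$ for the probability that $\ell$ given nodes include a source.

\subsubsection{Four or more dimensions}
A \emph{star} consists of a center $w\in J_2^d$ and nodes $v^1,\dots,v^d$, where $v^i$ is obtained from $w$ by moving the $i$th coordinate into $J_1$.
It is \emph{present} if all its nodes are sources.
Each backward line of the center of a present star contains a source.
By Lemma~\ref{Lem:Ray}, a present star with a regular center excludes a breach.
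We take the existence of such a star as the sealing event.

Stars satisfy (G1).
For (G2), any three nodes of a star include some $v^i$ and $v^j$.
These lie on the forward axes of $f$ only if $f$ is their coordinatewise minimum, and then no other node of the star does.

Let $X$ be the number of centers of present stars.
Its mean is
\begin{equation}
\mu=\ell^dq\rho^d\sim q^{d+1}\ell^{2d}\sim q^{1-3d/10},
\end{equation}
which diverges for $d\ge4$.
The events for two centers are independent unless the centers lie on a common axis-parallel line, in which case both occur with probability $q^2\rho^{2d-1}$.
Hence $\operatorname{Var}X\le\mu(1+d\ell q\rho^{d-1})=O(\mu)$, and $X\ge\mu/2$ with probability tending to one.
By Lemma~\ref{Lem:Regular}, the expected number of present stars with an irregular center is $O(\eta\mu)$.
Markov's inequality now proves the Proposition for $d\ge4$.

\subsubsection{Simple cubic lattice}
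For $d=3$ stars are too rare, and we force a contradiction in two stages.
Let $(i,j,k)$ run over the three cyclic permutations of $(1,2,3)$.
A \emph{$k$-fork} consists of four nodes whose coordinates, listed in the order $(i,j,k)$, are
\begin{equation}
\label{Eq:Fork}
\begin{aligned}
v&=(a_1,a_6,a_7),&\qquad w&=(a_2,a_6,a_7),\\
v'&=(a_3,a_4,a_7),&\qquad w'&=(a_3,a_5,a_7),
\end{aligned}
\end{equation}
with $a_m\in J_m$.
Its \emph{tips} are $w$ and $w'$, and it is \emph{present} if all four nodes are sources.

Suppose that a breach occurs and that a $k$-fork is present with both tips regular.
The source $v$ prevents $w$ from having a ray in direction $i$, and $v'$ prevents $w'$ from having one in direction $j$.
The lines $\Lambda_j(w)$ and $\Lambda_i(w')$ meet at $(a_2,a_5,a_7)$, so they are not both rays.
Therefore \emph{at least one tip has a ray in direction $k$}.

A \emph{pattern} consists of one fork of each of the three types, a marked tip in each, and one further node $p\in(J_5\cup J_6)^3$.
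For each $(i,j,k)$, the coordinate $p_j$ is the $j$th coordinate of the marked tip $c$ of the $k$-fork.
Since $c_i<p_i$ and $p_k<c_k$, we have
\begin{equation}
\label{Eq:Cross}
(c_i,c_j,p_k)\in\Lambda_i(p)\cap\Lambda_k(c).
\end{equation}
So if the marked tip of each $k$-fork has a ray in direction $k$, then $p$ has no ray in any direction.
A pattern is \emph{present} if its 13 nodes are sources.

\emph{Patterns are generic.}
Along each axis, one fork uses $J_1,J_2,J_3$, another uses $J_4,J_5,J_6$, and the third uses $J_7$, while $p$ repeats one of these coordinates.
This gives (G1), and shows that nodes of different forks agree in no coordinate.
Suppose that three nodes of a pattern lie on the forward axes of $f$.
Any two of them agree in some coordinate, so two belong to the same fork, say the $k$-fork of Eq.~(\ref{Eq:Fork}).
Then $f_k=a_7$.
The third node has $k$th coordinate at least $a_7$, so it belongs to the same fork.
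Two of the three now lie on the same axis of $f$, and these are $\{v,w\}$ or $\{v',w'\}$.
In the first case $f_j=a_6$, so neither $v'$ nor $w'$ is $\ge f$.
In the second case $f_i=a_3$, so neither $v$ nor $w$ is $\ge f$.
This contradiction proves (G2).

It remains to show that a suitable pattern exists whichever tips the history uses.
Put $s=\lfloor\eta^2\ell/2\rfloor$, so that $s$ is of order $q^{-11/20}$.
We show that three events each have probability tending to one.

(a) \emph{For each $k$ there are $s$ present $k$-forks whose $2s$ tips have distinct $j$th coordinates.}
A given plane $x_k=a_7$ contains a present $k$-fork with probability $[1-(1-\rho^2)^\ell]^2\sim\eta^2$, independently for the $\ell$ planes.
Since $\eta^2\ell\to\infty$, at least $3\eta^2\ell/4$ planes contain one, with probability tending to one.
The expected number of pairs of present $k$-forks that lie in different planes and share $a_5$ or $a_6$ is $O(q^8\ell^{13})=O(\eta^4\ell)=o(s)$.
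Take one fork from each plane that has one, and discard one member of each such pair.
With probability tending to one, at least $s$ forks remain.
We fix three families of $s$ forks by a rule that looks only at sources outside $(J_5\cup J_6)^3$.

(b) \emph{However one tip is marked in each of these $3s$ forks, at least $qs^3/2$ present patterns are built from these forks and marks.}
A marking determines $s^3$ distinct candidates for $p$.
Given the families, the candidates are sources independently with probability $q$.
By Chernoff's bound and a union bound over the markings, the statement fails with probability at most
\begin{equation}
2^{3s}\exp(-qs^3/8).
\end{equation}
This tends to zero, because $qs^2$ is of order $q^{-1/10}$.

(c) \emph{Fewer than $qs^3/2$ present patterns contain an irregular node.}
There are $8\ell^{21}$ patterns, each present with probability $q^{13}$, and $8\ell^{21}q^{13}=8q(\eta^2\ell)^3=O(qs^3)$.
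By Lemma~\ref{Lem:Regular}, the expected number of present patterns with an irregular node is $O(\eta qs^3)$.
Markov's inequality applies.

We take the intersection of (a), (b) and (c) as the sealing event.
Suppose that it holds and that some history breaches $\Delta$.
In each chosen $k$-fork, mark a tip with a ray in direction $k$ if there is one, and mark either tip otherwise.
By (b) and (c), some present pattern built on these marks has only regular nodes.
Each of its three forks has regular tips, so its marked tip does have the required ray.
By Eq.~(\ref{Eq:Cross}) and Lemma~\ref{Lem:Ray}, the regular source $p$ has no ray, which contradicts Lemma~\ref{Lem:Ray}.
This completes the proof of the Proposition.

\subsection{The whole lattice}
We now fix a small $q$ and let $n\to\infty$.
We continue to work with the periodic configuration on $\Z^d$.

\subsubsection{Patches}
At any stage of a history, call an edge \emph{blocked} if it is not live.
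A \emph{patch} is a lattice-connected component of the set of endpoints of blocked edges.
Patches only grow and merge with time.

Let $A$ be the set of removed nodes in a finite patch, and let $\partial A$ be its edge boundary in $\Z^d$.
Exactly $d|A|+|\partial A|/2$ lattice edges meet $A$.
Each removal destroys exactly $d$ live edges, so $d|A|$ of these edges were initially live.
Hence
\begin{equation}
\label{Eq:Perimeter}
\#\{\text{missing edges meeting }A\}=|\partial A|/2,
\end{equation}
a version of the familiar perimeter argument for bootstrap percolation.
We also use two standard isoperimetric bounds for finite sets:
\begin{equation}
\label{Eq:Iso}
|\partial A|\ge2d|A|^{(d-1)/d},\qquad\text{and}\qquad|\partial A|\ge4d-2\ \text{ if }|A|\ge2.
\end{equation}

Call a patch \emph{large} if it is infinite or contains more than $3d$ missing edges.
By Eqs.~(\ref{Eq:Perimeter}) and~(\ref{Eq:Iso}), a patch that is not large has at most five removed nodes, and so at most $s_0=16d+5$ nodes in all.
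Call a node \emph{heavy} if more than $3d$ missing edges lie within distance $r_0$ of it, where $r_0\ge6d+1$ is a sufficiently large constant depending only on $d$.
A node is heavy with probability $O(q^{3d+1})$.
Note that any $6d+1$ connected endpoints of missing edges meet more than $3d$ missing edges, so all of them are heavy.

\emph{Every large patch contains a heavy node.}
As in Ref.~\cite{AL}, consider the first time at which it contains a large patch $P$.
If this is time zero, then $P$ consists of endpoints of missing edges.
Either it has at least $6d+1$ nodes, or it has fewer and contains more than $3d$ missing edges, and in both cases it contains a heavy node.
At a later time, $P$ is formed from one removed node, its neighbors, and boundedly many patches with at most $s_0$ nodes each.
So $P$ has bounded size and contains more than $3d$ missing edges, and its nodes are heavy by the choice of $r_0$.

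\subsubsection{Spread of damage}
Put $\lambda=n/\lfloor n/\ell\rfloor\in[\ell,2\ell]$.
The \emph{block} $z\in\Z^d$ consists of the nodes $x$ with $\lfloor x_i/\lambda\rfloor=z_i$ for all $i$.
If $x^-$ and $x^+$ are its lowest and highest corners, attach to it the two simplices
\begin{equation}
x^--16\ell\one+\Delta\qquad\text{and}\qquad x^++16\ell\one-\Delta.
\end{equation}
The block is \emph{bad} if it contains a heavy node or if one of these simplices is not sealed.
Sealing is defined for them by translation and reflection.
By the Proposition, each block is bad with probability at most $\varepsilon(q)$, where $\varepsilon(q)\to0$ as $q\to0$.
Badness depends only on the edges within distance $C\ell$ of the block.

Given a history, call a block \emph{hit} if it is bad or contains a removed node.
Give bad blocks time zero, and give every other hit block the time of its first removal.
Two blocks are \emph{adjacent} if $\|z-z'\|_1\le R=40d$.

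Let $z$ be hit but not bad, and let $x$ be its first removed node.
The first simplex is not breached, so some node $y$ of its lid was removed earlier.
We have $h(y)-h(x)\ge2d\ell\ge d\lambda$ and $\|y-x\|_1\le38d\ell$.
So the block of $y$ is adjacent to $z$ and has a larger value of $h$.
The second simplex works in the same way.
Thus $z$ has two \emph{parents}: adjacent hit blocks $z^+$ and $z^-$, both strictly earlier than $z$, with
\begin{equation}
\label{Eq:Parents}
h(z^+)\ge h(z)+1,\qquad h(z^-)\le h(z)-1.
\end{equation}

Put $\kappa=2R+2$.
A walk of $t\ge0$ steps between adjacent blocks is \emph{dense} if it visits at least $t/\kappa$ distinct bad blocks.
This notion does not involve the history.
The next lemma is a two-pole form of Toom's argument~\cite{Toom, Gacs, SST, HS}.

\begin{lemma}
\label{Lem:Toom}
If two blocks are joined by a walk of hit blocks, then they are joined by a dense walk.
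\end{lemma}

\begin{proof}
Add to the given walk the parents of its blocks, their parents, and so on.
Times decrease strictly, so we obtain a finite connected set $V$ that contains the parents of all its non-bad blocks.
We claim that, for every such $V$ and all $a,b\in V$, there are $m\ge1$ and a walk in $V$ from $a$ to $b$ that visits at least $m$ distinct bad blocks and has at most
\begin{equation}
\label{Eq:Walk}
\kappa(m-1)+h(b)-h(a)
\end{equation}
steps.
The lemma follows by labeling the two blocks so that $h(b)\le h(a)$.

We use induction on $|V|$.
If all blocks of $V$ are bad, take a self-avoiding walk, with $m$ blocks say.
It has $m-1$ steps and $h(b)-h(a)\ge-R(m-1)$, so the claim holds.

Otherwise let $z$ be a latest block of $V$.
It is not bad and is not a parent of any block of $V$, so the induction hypothesis applies to each component of $V\setminus\{z\}$.
If $a=z$, replace $a$ by $z^+$, and if $b=z$, replace $b$ by $z^-$.
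Each replacement costs one step and, by Eq.~(\ref{Eq:Parents}), lowers the bound~(\ref{Eq:Walk}) by at least one.
So we may assume $a,b\ne z$.

If $a$ and $b$ lie in the same component of $V\setminus\{z\}$, we are done.
If not, choose blocks $a'$ and $b'$ adjacent to $z$ in their respective components.
Join the walks from $a$ to $a'$ and from $b'$ to $b$ through $z$.
They visit disjoint sets of at least $m_1$ and $m_2$ bad blocks, and the total number of steps is at most
\begin{equation}
\kappa(m_1+m_2-2)+h(b)-h(a)+[h(a')-h(b')+2].
\end{equation}
The bracket is at most $\kappa$, which gives the claim with $m=m_1+m_2$.
\end{proof}

Put $t_n=\lceil2d\log_2n\rceil$.
For $t\le2t_n$, a walk of $t$ steps is too short to feel the periodicity.
There are at most $(2R+1)^{dt}$ such walks from a given block, and each has at most $2^{t+1}$ subsets of blocks.
Among any $t/\kappa$ distinct blocks, at least $t/C-C$ depend on disjoint sets of edges that also avoid a given ball of radius $r_0$.
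So if $q$ is small enough, then for every node $y$,
\begin{equation}
\label{Eq:Peierls}
\Pr(\text{a dense walk of $t$ steps starts at the block of $y$})\le C\,2^{-t},
\end{equation}
and the same bound holds conditionally on $y$ being heavy.

A dense walk of at least $t_n$ steps can be cut into pieces with between $t_n$ and $2t_n$ steps, and one of the pieces is dense.
By Eq.~(\ref{Eq:Peierls}) and periodicity, such a piece exists with probability $O(n^d2^{-t_n})\to0$.
From now on we assume that all dense walks have fewer than $t_n$ steps.

Let $P$ be a large final patch, $y\in P$ a heavy node, and $x'\in P$.
Follow a self-avoiding lattice path in $P$ from $y$ to $x'$.
Among any $6d+1$ consecutive nodes, either one is removed or next to a removed node, or all are endpoints of missing edges and hence heavy.
So the path stays within bounded distance of removed or heavy nodes.
Since $\ell$ is large, the blocks of these nodes form a walk of hit blocks.
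By Lemma~\ref{Lem:Toom}, a dense walk starts at the block of $y$ and has $t$ steps, where
\begin{equation}
\label{Eq:Reach}
\frac{\|x'-y\|_\infty}{C'\ell}-C'\le t<t_n.
\end{equation}
In particular every patch, in every history, has diameter $O(\ell\log n)$.
This proves the assertion of the Theorem about removed nodes.

\subsubsection{Giant component}
We use the following standard fact~\cite{Timar}.
If a set $D\subset\Z^d$ and its complement are both connected, then any two edges of $\partial D$ are linked by a chain of edges of $\partial D$ in which consecutive edges lie on a common unit square.
If all edges of $\partial D$ are blocked, their endpoints therefore lie in a single patch.

Regard each removed node as a one-node component of the final graph on $\Z^d$.
For a component $S$, take $D$ to be a lattice-connected component of $\Z^d\setminus S$.
Then the fact applies, and $\partial D$ is finite because patches are finite.
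If there were two infinite components, we could choose $S$ to be one and $D$ to contain the other, and $\partial D$ would be infinite.
So there is at most one.
If $S$ is finite, choose $D$ infinite.
Then $S$ lies in the finite set $\Z^d\setminus D$, whose boundary edges all belong to one patch, and so $S$ lies in the bounding box of that patch.
Thus all finite components have diameter $O(\ell\log n)$.

Call a patch \emph{small} if it contains at most $2d-2$ missing edges.
By Eqs.~(\ref{Eq:Perimeter}) and~(\ref{Eq:Iso}), a small patch has at most one removed node, which has exactly $d$ missing edges.
It therefore has at most $3d-2$ blocked edges.
By Eq.~(\ref{Eq:Iso}), these can enclose only a single node.
That node must be the removed one, since any other node has at most $2d-2$ blocked edges.
Conversely, let $x$ be a node of a small patch with exactly $d$ missing edges.
No neighbor of $x$ is removed, since the two nodes together would have at least $2d-1$ missing edges.
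So $x$ keeps degree $d$ until it is removed, and it is removed because the history runs to the end.

Hence, unless $x$ lies in the bounding box of a patch that is not small,
\begin{equation}
\label{Eq:Criterion}
x\text{ is outside the infinite component}\iff x\text{ has exactly $d$ missing edges}.
\end{equation}
If $x$ does lie in such a box, then one of two events occurs.
\begin{enumerate}
\item[(E1)] At least $2d-1$ missing edges lie within $\|\cdot\|_\infty$-distance $s_0$ of $x$.
\item[(E2)] There are a heavy node $y$ and a dense walk from its block with $t$ steps, where $\|x-y\|_\infty/(C'\ell)-C'\le t<t_n$.
\end{enumerate}
Indeed, (E1) holds if the patch is not large.
If it is large, it contains a heavy node $y$ and a node $x'$ with $\|x'-y\|_\infty\ge\|x-y\|_\infty$, and Eq.~(\ref{Eq:Reach}) gives (E2).

The event (E1) has probability $O(q^{2d-1})$.
By Eq.~(\ref{Eq:Peierls}), the probability of (E2) is at most
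\begin{equation}
Cq^{3d+1}\sum_{y\in\Z^d}2^{-\|x-y\|_\infty/(C'\ell)}=O(q^{3d+1}\ell^d)=O(q^{2d+1}).
\end{equation}
The right side of Eq.~(\ref{Eq:Criterion}) has probability $\binom{2d}{d}q^d(1-q)^d$.
None of these three events involves the history, and each depends only on the edges within distance $O(\ell\log n)$ of $x$.
By Chebyshev's inequality, the fraction of torus nodes at which each occurs differs from its mean by $o(1)$, with probability tending to one.

So, simultaneously for all histories, the infinite component has density $1-\binom{2d}{d}q^d(1-q)^d+O(q^{2d-1})$.
It projects to a connected subgraph of the torus, and every other component on the torus is the projection of a finite one.
This proves the Theorem.

\section{Conclusion}
\label{Sec:Conclusion}
We have shown that $d$-selective percolation has a nonzero threshold on the hypercubic lattice in every dimension $d\ge3$.
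In particular, the robust phase seen by Kim and Goh~\cite{KimGoh} on the simple cubic lattice survives the thermodynamic limit at weak dilution, unlike the corresponding phase of the 4-core.
This robustness is not due to the random order of removal, since no order can destroy it.

Selective culling rules were also studied by Sellitto~\cite{Sellitto}, on the Bethe lattice.
The closest rigorous results on $\Z^d$ concern monotone rules.
Subcritical bootstrap models have nonzero thresholds~\cite{BBMS, HS}, and sufficiently dense independent obstacles stop the critical models in two and three dimensions~\cite{GM, GHS}.
Our Proposition shows that the selective rule, without any added obstacles, behaves as a subcritical model on scales beyond $q^{-13/20}$.

Several questions remain.
We have not proved that the transition is discontinuous, and our $q_0$ is far too small to test the numerical value $q_c\approx0.132$.
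The argument also leaves out the square lattice with $K=2$.
There a node on a backward line has only one transverse forward neighbor, so a single missing edge can stop a ray and Lemma~\ref{Lem:Regular} is not available.
We do not know whether the threshold in that case depends on the order of removal.

\appendix
\section{Regular sources}
\label{App:Regular}
We prove Lemma~\ref{Lem:Regular}.
Fix $w\in\Pi$.
Call the edges from $x$ to $x+e_1$, for $x\in\Pi$, \emph{planted}, and call all other edges \emph{free}.
Under the conditioning, free edges are still missing independently with probability $q$.
By (G1), no two planted edges share an endpoint.

For each $i$ and each $f\in\Lambda_i(w)$, consider the following pairs of nodes, which we call \emph{tests}:
\begin{enumerate}
\item[(T1)] $\{f+e_j,\ f+e_k\}$, for one fixed choice of distinct $j,k\ne i$;
\item[(T2)] $\{f-e_j,\ f-e_j+e_i\}$, for each $j\ne i$.
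\end{enumerate}
There are $O(\ell)$ tests.
The source $w$ is regular if every test contains a clean node and $w$ has a clean forward neighbor.

\emph{Planted edges.}
Let $g=f\pm e_j$, where $f$ is any node with $f_j=w_j$.
By (G1), no node of $\Pi$ has $j$th coordinate $g_j$.
So the planted edge at $x$ can spoil $g$ only if $x-f$ is a multiple of $e_j$.
If $g=f+e_j$, the multiple is nonnegative, so $x$ is on a forward axis of $f$.
The case $x=f$ then occurs only for $j=1$, so each planted edge spoils at most one such forward neighbor of $f$.
This has three consequences.

First, a node of a test along $\Lambda_i(w)$ is spoiled by a planted edge only if its $i$th coordinate is that of a node of $\Pi$.
This happens in $O(1)$ tests.

Second, planted edges never spoil both nodes of a test.
In (T2) this would require two nodes of $\Pi$ with $i$th coordinates $f_i$ and $f_i+1$, contrary to (G1).
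In (T1) it would require two nodes of $\Pi$ other than $w$ on the forward axes of $f$.
As $w$ also lies on these axes, this is contrary to (G2).

Third, by (G2), planted edges spoil at most two forward neighbors of $w$.
Since $d\ge3$, some forward neighbor $g_0$ of $w$ is spoiled by none.

\emph{Free edges.}
Let $F$ be the event that some missing free edge touches a planted edge, or has an endpoint in $\Delta$ within $\|\cdot\|_\infty$-distance one of an axis-parallel line through $w$.
Then $\Pr(F)=O(q\ell)$.

Outside $F$, a node with two or more missing edges has only free ones.
So a given node is crowded, with $F$ not occurring, with probability at most $\sum_{r=2}^dO(q^r\ell^r)=O(q^2\ell^2)$.
Also, each node is spoiled by $O(\ell)$ edges.
Hence a node that no planted edge spoils fails to be clean with probability $O(q\ell)$.
This handles $g_0$ and the $O(1)$ tests affected by planted edges.

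Consider any other test.
An edge that spoils both of its nodes is incident to one of them, or has its lower endpoint on the forward axes of both.
In the latter case this endpoint is $f+e_j+e_k$ for (T1), and lies on the line through $f-e_j$ in direction $i$ for (T2).
Outside $F$, no such edge is missing.
So the test can fail only if one of its nodes is crowded, or if its two nodes are spoiled by two different missing free edges.
This has probability $O(q^2\ell^2)$.

Altogether, $w$ is irregular with probability
\begin{equation}
O(q\ell)+O(\ell)\cdot O(q^2\ell^2)=O(\eta).
\end{equation}
Summing over the boundedly many $w\in\Pi$ proves the lemma.

\end{document}
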